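\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vare}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Ancient finite-entropy curve shortening flows]{A short proof of the classification of ancient finite-entropy curve shortening flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Seo, Su and Zhao proved that static lines, shrinking circles, paper clips, grim reapers and graphical trombones are the only embedded ancient curve shortening flows with finite entropy. We give a short proof of their theorem.

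A blow-up argument and the Liouville theorem for the heat equation bound the distance from the flow to a fixed line. The rest follows from Sturm's theorem and the maximum principle, applied to the coordinates and the tangent angle. We need no spectral analysis, no curvature estimates at the tips, and no earlier result on the uniqueness of tangent flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bL$ be $\R$ or $\mathbb{S}^1$, and let $\gamma:\bL\times(-\infty,T)\to\R^2$ be a smooth family of complete embedded curves which solves
\[
\gamma_t=\gamma_{ss},
\]
where $s$ denotes arclength. The curves $M_t=\gamma(\bL,t)$ form an \emph{embedded ancient curve shortening flow} $\cM$. Its entropy \cite{CM12} is
\[
\mathrm{Ent}[\cM]=\sup_{t<T}\ \sup_{z\in\R^2,\ \tau>0}\ \frac1{\sqrt{4\pi\tau}}\int_{M_t}e^{-\frac{|\gamma-z|^2}{4\tau}}\,ds .
\]

The convex flows were classified first. Daskalopoulos--Hamilton--Sesum \cite{DHS10} proved that the closed ones are shrinking circles and paper clips. Bourni--Langford--Tinaglia \cite{BLT20}, completing work of Wang \cite{Wa11}, proved that the noncompact ones are static lines and translating grim reapers. Without convexity there are further examples, such as rotating spirals \cite{Ha12}, which have infinite entropy. Assuming finite entropy, Choi--Seo--Su--Zhao \cite{CSSZ24} showed that the tangent flow at infinity is unique, and Su--Zhao \cite{SZ24} found a shorter argument for this in the noncompact case. The full classification was then obtained in \cite{CSSZ26}. Our purpose is to give a short proof of it.

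\begin{theorem}[Choi--Seo--Su--Zhao]\label{thm:main}
Let $\cM$ be an embedded ancient curve shortening flow with $\mathrm{Ent}[\cM]<\infty$. Then $\cM$ is a static line, a shrinking circle, a paper clip, a translating grim reaper, or a graphical ancient trombone.
\end{theorem}

To describe the trombones, take $m\ge1$, heights $\ba=(a_0<\dots<a_m)$ and shifts $\bb=(b_1,\dots,b_m)$. Let $\Theta:\R\to[0,\pi]$ be the continuous function which equals $0$ at $a_k$ for even $k$, equals $\pi$ at $a_k$ for odd $k$, is affine on each $J_k=(a_{k-1},a_k)$, and is constant on the two remaining rays. Let $\lambda_k$ be its slope on $J_k$. In the coordinates $(x,y)$ of $\R^2$, the graph of
\begin{equation}\label{eq:G}
x=G_k(y,t):=b_k-\lambda_kt+\lambda_k^{-1}\log\sin\Theta(y),\qquad y\in J_k,
\end{equation}
is a translating grim reaper. We say that a flow \emph{has data $(\ba,\bb)$} if its slices are graphs $x=V(y,t)$ over $(a_0,a_m)$ and, for each $k$, $V-G_k\to0$ locally uniformly in $J_k$ as $t\to-\infty$. For every $(\ba,\bb)$ with $m\ge2$, Angenent--You \cite[\S1.2 and \S3]{AY21} constructed an eternal flow with these data and with uniformly bounded total curvature. These flows and their images under isometries of $\R^2$ are the \emph{graphical ancient trombones}. We deduce Theorem~\ref{thm:main} from the following more precise statement, which is also due to \cite{CSSZ26}.

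\begin{theorem}\label{thm:data}
Let $\cM$ be as in Theorem~\ref{thm:main}, and suppose that it is not a static line, a shrinking circle or a paper clip. Then, after an isometry of $\R^2$, it has data $(\ba,\bb)$ for some $m\ge1$. Two finite-entropy flows with the same data coincide.
\end{theorem}

\begin{corollary}\label{cor:tc}
Theorem~\ref{thm:main} also holds with uniformly bounded total curvature in place of finite entropy.
\end{corollary}

The proof in \cite{CSSZ26} starts from the main results of \cite{CSSZ24}, namely a graphical radius estimate, a count of vertices and inflection points, and the convergence to grim reapers near sharp vertices. It then applies a spectral analysis to the rescaled sheets, at two different graphical radii. We use none of this. Our argument has three steps.

\begin{enumerate}
\item A blow-up argument gives $|y|\le C(1+|x|+\sqrt{|t|})^{1/2}$ on the whole flow (Section~\ref{sec:coarse}). It requires no information about the tips.
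\item A finger encloses area about $\pi|t|$, so by this bound it is much longer than $\sqrt{|t|}$. One explicit barrier then shows that each sheet converges to a horizontal line at an integrable rate (Section~\ref{sec:sharp}).
\item The tangent angle $\theta$ and the height $y$ both solve the heat equation. Hence an affine relation between them which holds at the base of a finger holds on all of it (Section~\ref{sec:fingers}). This leads to $\theta=\Theta(y)+O(t^{-2})$, and one integration in time gives both the data and the uniqueness (Section~\ref{sec:class}).
\end{enumerate}

Besides the maximum principle and standard interior estimates, we quote four results: Huisken's monotonicity formula, Angenent's form of Sturm's theorem, the classification of closed convex flows in \cite{DHS10}, and the existence theorem of \cite{AY21}.

Several ideas are borrowed. Lemma~\ref{lem:blowdown} is a version of the rough convergence theorem \cite[Theorem~3.3]{CSSZ24}, which we reprove. The blow-up argument is of the kind used by Simon \cite{Si97}. Bounding length from below by means of area goes back to Wang \cite{Wa11}, and our barrier is of Petrovsky's type \cite{Pe35}. Lotay--Schulze--Sz\'ekelyhidi \cite{LSS24} identified translators through an affine relation between angle and height. Areas of fingers play a central role in \cite{AY21,CSSZ26}, and the ordering of the sheets in Theorem~\ref{thm:graph} condenses the nesting argument of \cite[Section~6]{CSSZ26}. Our last step is an integrated form of the $L^1$ contraction used there, written in terms of an accumulated area as in Sobnack--Topping \cite{ST24}.

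\section{Preliminaries and notation}\label{sec:prelim}

Fix a flow $\cM$ as in Theorem~\ref{thm:main}. After a time shift we have $T>0$, and we work with $t\le0$. The letter $C$ denotes constants depending only on the flow, unless other fixed parameters are indicated. The entropy bound gives
\begin{equation}\label{eq:length}
\operatorname{length}(M_t\cap B_r(z))\le Cr\qquad\text{for all } z,r,t .
\end{equation}

We regard $x$ and $y$ as functions on the flow. The tangent angle is defined locally by $\gamma_s=(\cos\theta,\sin\theta)$, and $\kappa=\theta_s$. We call $f$ \emph{caloric} if $f_t=f_{ss}$. The functions
\[
x,\qquad y,\qquad \theta,\qquad |\gamma-z|^2+2t\quad(z\in\R^2)
\]
are caloric. Where the flow is a graph $y=u(x,t)$, we have
\begin{equation}\label{eq:graph}
u_t=\frac{u_{xx}}{1+u_x^2}=(\arctan u_x)_x ,
\end{equation}
and the same equation holds for graphs over the $y$-axis.

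The next lemma justifies the maximum principle and the monotonicity formula on noncompact flows. It can be skipped if properness is taken as part of the definition.

\begin{lemma}[properness]\label{lem:proper}
The map $\gamma$ is proper on $\bL\times[t_1,t_2]$ whenever $t_1<t_2<T$.
\end{lemma}

\begin{proof}
Let $\bL=\R$. Each slice is proper by completeness and \eqref{eq:length}. Given $R$, put
\[
\phi=\big((R+1)^2+1+2(t_2-t)-|\gamma|^2\big)_+^3 .
\]
For $t_1\le t\le t_2$ we have $\phi_t\le\phi_{ss}$, $\phi\ge1$ where $|\gamma|\le R+1$, and $\int|\phi_s|\,ds\le C$, with $C$ depending on $R,t_1,t_2$. Let $I$ be a compact interval containing the support of $\phi(\cdot,t_1)$.

Suppose that $|\gamma(p,t_*)|\le R$ with $t_*\in[t_1,t_2]$, and that $p$ has distance $d+1>1$ from $I$ along $M_{t_2}$. Take a time-independent cutoff $\chi$ which, with distances measured along $M_{t_2}$, equals $1$ within distance $1$ of $p$ and decreases linearly to $0$ at distance $d+1$. Lengths decrease in time, so $|\chi_s|\le1/d$ for $t\le t_2$, and
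\[
\frac{d}{dt}\int\chi\phi\,ds\le-\int\chi_s\phi_s\,ds\le\frac Cd .
\]
The integral on the left is $0$ at $t_1$ and at least $2$ at $t_*$. Hence $d\le C(t_2-t_1)$, so $p$ lies in a fixed compact set.
\end{proof}

\begin{proposition}[Sturm's theorem, \cite{An88}]\label{prop:sturm}
Let $f$ be a nonconstant affine function of $(x,y)$. Let $U\subset\bL\times[t_1,t_2]$ be relatively open, with $\{f=0\}\cap U$ compact. Then the number $n(t)$ of zeros of $f(\cdot,t)$ in $U$ is finite and nonincreasing. If there is a multiple zero at time $t$, then $n(t')>n(t'')$ whenever $t_1\le t'<t<t''\le t_2$.
\end{proposition}

In \cite{An88} this is stated on an interval at whose ends $f$ does not vanish. The form above follows because, near any given time, the zeros in $U$ lie in finitely many such intervals.

\begin{lemma}[closed convex flows]\label{lem:convex}
Suppose that $\cM$ is closed, and that each line in a dense set of lines meets $M_t$ in at most two points for a sequence of times $t\to-\infty$. Then $\cM$ is a shrinking circle or a paper clip.
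\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sturm}, these lines meet every slice at most twice. A nonconvex closed embedded curve meets all lines in some open set at least four times. So every slice is convex. By \cite{DHS10}, a closed convex embedded ancient flow is a shrinking circle or a paper clip.
\end{proof}

\emph{From now on we assume that $\cM$ is neither a shrinking circle nor a paper clip.}

\section{Coarse asymptotics in space}\label{sec:coarse}

The goal of this section is the following theorem.

\begin{theorem}[height estimate]\label{thm:height}
There is an integer $m\ge0$ such that the following hold after a rotation.
\begin{enumerate}
\item[(i)] $|y|\le C(1+|x|+\sqrt{|t|})^{1/2}$ on $M_t$ for all $t\le0$.
\item[(ii)] Given $K>0$, for all sufficiently negative $t$ the set $M_t\cap\{|x|\le K\sqrt{|t|}\}$ consists of $m+1$ graphs $u_0<\dots<u_m$ over the interval $|x|\le K\sqrt{|t|}$. Their slopes tend to zero uniformly as $t\to-\infty$.
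\end{enumerate}
\end{theorem}

We call the graph of $u_k$ \emph{sheet $k$}. Both assertions are unaffected by translations, so in this section we assume $0\in M_0$.

\subsection{Blow-downs}

\begin{lemma}[rough convergence]\label{lem:blowdown}
There is an integer $m\ge0$ with the following property. Let $r_j\to\infty$ and $M^j_t=r_j^{-1}M_{r_j^2t}$. After passing to a subsequence and rotating, we have for every $K>1$:
\begin{enumerate}
\item[(a)] $y\to0$ uniformly on $M^j_t\cap B_K$, $-K\le t\le0$;
\item[(b)] for large $j$ and $-K\le t\le-1/K$, the set $M^j_t\cap[-K,K]^2$ consists of $m+1$ graphs over $[-K,K]$, and these converge smoothly to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi=(4\pi|t|)^{-1/2}e^{-|\gamma|^2/4|t|}$ and $F(t)=\int_{M_t}\Phi\,ds$. Huisken's formula \cite{Hu90} (see \cite[Chapter~4]{Ec04} for the noncompact case) gives
\[
F'(t)\le-D(t),\qquad D(t)=\int_{M_t}\Big|\gamma_{ss}+\frac{\gamma^\perp}{2|t|}\Big|^2\Phi\,ds .
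\]
Thus $F\ge F(0^-)=1$, and $F$ has a finite limit $N$ as $t\to-\infty$. The corresponding quantities $D_j$ for $M^j$ therefore tend to zero in $L^1_{\rm loc}(-\infty,0)$. Along a subsequence, $D_j(t)\to0$ for almost every $t$. We call such times \emph{good}.

\smallskip\noindent\emph{Step 1: good times.} Fix a good time $t$. Choose a bounded sequence of points on the curves $M^j_t$, which is possible by $F\ge1$ and \eqref{eq:length}. Parametrize by arclength from these points. If the curves are closed, we do so periodically; their lengths are bounded below because $F\ge1$. The parametrizations are bounded in $W^{2,2}_{\rm loc}(\R)$, so a subsequence converges in $C^1_{\rm loc}$ to a solution $\sigma:\R\to\R^2$ of $\sigma_{ss}=-\sigma^\perp/(2|t|)$. Differentiating this equation shows that $\kappa e^{-|\sigma|^2/4|t|}$ is constant along $\sigma$.

Suppose that the constant is not zero. Since $|\kappa|\le|\sigma|/(2|t|)$, the curve $\sigma$ is bounded. By \eqref{eq:length}, the curves $M^j_t$ are then closed and of bounded length. Their $C^1$ limit is a closed curve of turning number $\pm1$ on which $\kappa$ and $\sigma^\perp$ never vanish. It is therefore convex, and each line through the origin meets it transversally, in at most two points. Under our rescalings any fixed line converges to a line through the origin. So Lemma~\ref{lem:convex} applies, contrary to our standing assumption.

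Hence $\sigma$ is a line through the origin. Keep this subsequence and take $\sigma$ as the $x$-axis. Any other choice of base points yields the same line, since otherwise $M^j_t$ would cross itself near the origin. It follows that, for each $R$ and large $j$, the set $M^j_t\cap[-R,R]^2$ consists of graphs over $[-R,R]$ which tend to zero in $C^1$. By \eqref{eq:length}, their number is bounded and the Gaussian integral outside $B_R$ is uniformly small for large $R$. So their number differs from $F(r_j^2t)$ by $o(1)$. Thus $N$ is an integer $m+1$, and there are exactly $m+1$ graphs.

By a diagonal argument, we may assume that this holds, each time with some limit line, at a countable set of good times accumulating at $-\infty$ and at $0$.

\smallskip\noindent\emph{Step 2: proof of (a).} Let $t_1$ be one of these times, and take its limit line as the $x$-axis. Given $\delta>0$, we have $|y|\le\delta(1+|\gamma|^2)$ on $M^j_{t_1}$ for large $j$. The maximum principle gives
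\[
|y|\le\delta\big(1+|\gamma|^2+2(t-t_1)\big)\qquad\text{for }t_1\le t\le0 .
\]
Hence all the limit lines agree, and (a) holds.

\smallskip\noindent\emph{Step 3: proof of (b).} Let $t_1<-K$ and $t_2>-1/K$ be two of the chosen times. Consider the segments $\{x=c+\mu y,\ |y|<1\}$ with $|c|\le K+2$ and $|\mu|\le1$. For large $j$, the flow $M^j$ avoids their endpoints during $[t_1,t_2]$ by (a), and it meets each of them in exactly $m+1$ points at $t_1$ and at $t_2$. By Proposition~\ref{prop:sturm}, at every intermediate time it meets each of them in exactly $m+1$ points, transversally. So it consists of $m+1$ graphs with slopes less than $1$ in $\{|x|\le K+1,\ |y|<1\}$. Now (b) follows from (a) and the interior estimates for \eqref{eq:graph} \cite{EH91}.
\end{proof}

\subsection{Decay of flatness}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $P_r$ be the part of the flow where $|\gamma|\le r$ and $-r^2\le t\le0$. Put
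\[
h(r)=\min_L\max_{P_r}\operatorname{dist}(\gamma,L),
\]
where $L$ runs over the lines through the origin, and let $L_r$ be a minimizer. Then $h$ is nondecreasing and $h(r)\le r$. By Lemma~\ref{lem:blowdown}, $h(r)=o(r)$, and for all large $r$ the set $P_r$ contains a point with $|\gamma|=r$. For $r'\ge r$, this point is within $h(r')$ of both $L_r$ and $L_{r'}$, so
\begin{equation}\label{eq:tilt}
\angle(L_r,L_{r'})\le\pi h(r')/r .
\end{equation}

We claim that $h(r)\le C\sqrt r$ for $r\ge1$. Suppose not, and let $w_j(r)=r^{1/2}+r^{3/2}/j$. The numbers $S_j=\sup_{r\ge1}h/w_j$ are finite and tend to infinity. Choose $r_j\ge1$ with $h(r_j)\ge\frac12S_jw_j(r_j)$. Then $r_j\to\infty$, $\vare_j:=h(r_j)/r_j\to0$, and
\begin{equation}\label{eq:scale}
h(\rho r_j)\le2h(r_j)\max(\rho^{1/2},\rho^{3/2})\qquad\text{for }\rho\ge1/r_j .
\end{equation}
Rescale the flow by $r_j^{-1}$ and rotate it so that $L_{r_j}$ becomes the $x$-axis. Until the claim is proved, $P_\rho$ refers to these rescaled flows. Since $\vare_j\to0$, Lemma~\ref{lem:blowdown} holds along a subsequence in these coordinates. Denote the graphs by $u^j_0<\dots<u^j_m$. By \eqref{eq:tilt} and \eqref{eq:scale}, for each fixed $\rho>0$ there is a bounded sequence $\beta_j$ such that, for large $j$,
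\begin{equation}\label{eq:flat}
|y/\vare_j-\beta_jx|\le3\max(\rho^{1/2},\rho^{3/2})\qquad\text{on }P_\rho .
\end{equation}

In particular the functions $u^j_k/\vare_j$ are locally bounded. By \eqref{eq:graph}, they solve linear equations $v_t=\alpha v_{xx}$ whose coefficients tend smoothly to $1$. So a subsequence converges locally smoothly to solutions $v_0\le\dots\le v_m$ of the heat equation on $\R\times(-\infty,0)$. By \eqref{eq:flat}, for each $\rho>0$ there is a number $\beta(\rho)$ with
\[
|v_k-\beta(\rho)x|\le3\max(\rho^{1/2},\rho^{3/2})\qquad\text{for }|x|<\rho,\ -\rho^2\le t<0 .
\]
At any fixed point, the interior estimate gives $|\partial_x^2v_k|\le C\rho^{-1/2}$ for large $\rho$. Hence $v_k$ is affine in $x$ and independent of $t$. Letting $\rho\to0$ shows that $v_k$ vanishes at $x=0$. Since the $v_k$ are ordered, they all equal the same function $\beta x$.

The caloric functions $f_j=y/\vare_j-\beta x$ satisfy $|f_j|\le C$ on $P_2$, by \eqref{eq:flat}. For each $\tau\in(0,1)$, they tend to zero uniformly on $P_2\cap\{t\le-\tau\}$. For $|z|\le1$, the maximum principle on $\{|\gamma-z|\le1,\ -\tau\le t\le0\}$ gives
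\[
|f_j|\le o(1)+C\big(|\gamma-z|^2+2(t+\tau)\big),
\]
uniformly in $z$. Evaluating where $\gamma=z$, we get $\max_{P_1}|f_j|\le o(1)+2C\tau$. As $\tau$ is arbitrary, $\max_{P_1}|f_j|\to0$. But the definition of $h(r_j)$, applied to the line $y=\vare_j\beta x$, gives $\max_{P_1}|f_j|\ge1$. This proves the claim.

By the claim and \eqref{eq:tilt}, the lines $L_{2^n}$ converge to a line and make an angle at most $C2^{-n/2}$ with it. Take this line as the $x$-axis. Then $|y|\le C\sqrt r$ on $P_r$ for $r\ge1$. That is, $y^2\le C(1+|x|+|y|+\sqrt{|t|})$, which gives (i). By (i), every limit line in Lemma~\ref{lem:blowdown} is the $x$-axis. So (ii) follows from part (b) of that lemma at time $-1$.
\end{proof}

\section{Sharp asymptotic behaviour of sheets}\label{sec:sharp}

We use the coordinates of Theorem~\ref{thm:height} and write $\varphi_k=\arctan\partial_xu_k$. In this section and the next, $t\le t_0$, where $t_0\ll-1$ will be decreased finitely many times.

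\begin{theorem}[asymptotic lines]\label{thm:lines}
There are numbers $a_0\le\dots\le a_m$ such that
\[
|\varphi_k|\le C|t|^{-3}\quad\text{and}\quad|u_k-a_k|\le Ct^{-2}\qquad\text{for }|x|\le\sqrt{|t|} .
\]
\end{theorem}

\subsection{Fingers and tails}

The $y$-axis meets $M_t$ transversally, once in each sheet. These points cut $M_t$ into arcs which depend smoothly on $t$. We call the compact arcs \emph{fingers} and the noncompact ones \emph{tails}. Each sheet continues into one \emph{right} arc, lying in $\{x\ge0\}$, and one \emph{left} arc, lying in $\{x\le0\}$. We state results for right arcs; those for left arcs follow by reflection. We orient a right arc away from its lowest endpoint, and choose the branch of $\theta$ which is close to $0$ there.

\begin{lemma}[shape and length of an arc]\label{lem:arc}
A right tail starting on sheet $i$ is a graph $u_i$ over $[0,\infty)$, on which $\theta=\varphi_i$. A right finger joining sheets $i<j$ consists of two graphs $u_i<u_j$ over $[0,\ell(t))$ and a tip. On these graphs $\theta=\varphi_i$ and $\theta=\pi+\varphi_j$, respectively. The function $\ell$ is nonincreasing, and $\ell(t)>|t|^{3/5}$.
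\end{lemma}

\begin{proof}
Let $\Gamma_t$ be the arc, let $n\in\{1,2\}$ be the number of its endpoints, and put $\ell(t)=\sup_{\Gamma_t}x$. On a tail, $x\to\infty$ by Theorem~\ref{thm:height}(i) and Lemma~\ref{lem:proper}. For the same reasons, the zero set of $x-c$ on the arc is compact over compact time intervals, for every $c>0$.

By Theorem~\ref{thm:height}(ii), $x-c$ has exactly $n$ zeros on $\Gamma_t$ when $t$ is very negative. By Proposition~\ref{prop:sturm}, it has at most $n$ at all later times. If $0<c<\ell(t)$, it has at least $n$ zeros at time $t$ and slightly later, so these zeros are simple. Hence $x$ has no critical point on a tail, and exactly one on a finger. This gives the graphs. Since the finger arrives at its tip along the lower graph, $\theta=\pi/2$ there, and the formulas for $\theta$ follow. The maximum principle for $x$ shows that $\ell$ is nonincreasing.

The area $A(t)$ enclosed by a finger and the $y$-axis satisfies
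\begin{equation}\label{eq:area}
A'(t)=-\int_{\Gamma_t}\kappa\,ds=-\pi+\varphi_i(0,t)-\varphi_j(0,t).
\end{equation}
This tends to $-\pi$ as $t\to-\infty$, so $A(t)\ge|t|$ for $t\le t_0$. If $\ell(t)\le|t|^{3/5}$, then Theorem~\ref{thm:height}(i) gives $A(t)\le C|t|^{9/10}$, which is impossible for very negative $t$.
\end{proof}

\subsection{Decay of the angle}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
By Lemma~\ref{lem:arc}, sheet $k$ extends to a graph over $|x|\le|t|^{3/5}$. As a function on this part of the flow, $\varphi_k$ is caloric, and $|\varphi_k|<2$. Consider
\[
\psi(x,t)=|t|^{-3}e^{x^2/4|t|}.
\]
It is convex in $x$, and $|x_s|\le1$. So along the flow its heat operator equals
\[
\partial_t\psi-x_s^2\,\partial_x^2\psi\ \ge\ \partial_t\psi-\partial_x^2\psi=\frac{5\psi}{2|t|}>0 .
\]
Moreover, $\psi\ge2$ on the lateral boundary $|x|=|t|^{3/5}$ for $t\le t_0$.

Let $\delta>0$. At every sufficiently negative time $t_1$ we have $|\varphi_k|\le\delta(1+x^2/|t_1|)$. Indeed, this is trivial where $x^2\ge2|t_1|/\delta$, and it follows from Theorem~\ref{thm:height}(ii) elsewhere. The maximum principle gives
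\[
|\varphi_k|\le\psi+\delta\Big(1+\frac{|\gamma|^2+2(t-t_1)}{|t_1|}\Big)\qquad\text{for }t_1\le t\le t_0 .
\]
Letting $t_1\to-\infty$ and then $\delta\to0$, we obtain $|\varphi_k|\le\psi$. This is the first estimate. By \eqref{eq:graph},
\[
\frac d{dt}\int_0^1u_k\,dx=\varphi_k(1,t)-\varphi_k(0,t)=O(|t|^{-3}).
\]
So the integral equals $a_k+O(t^{-2})$ for some $a_k$. Together with the slope bound, this gives the second estimate.
\end{proof}

\section{Nondegeneracy of fingers}\label{sec:fingers}

We first carry Theorem~\ref{thm:lines} from the sheets to the whole curve.

\begin{lemma}[angle and height]\label{lem:affine}
On a right tail starting on sheet $i$, we have $|\theta|+|y-a_i|\le Ct^{-2}$. On a right finger joining sheets $i<j$, we have
\begin{gather*}
-Ct^{-2}\le\theta\le\pi+Ct^{-2},\qquad a_i-Ct^{-2}\le y\le a_j+Ct^{-2},\\
|(a_j-a_i)\theta-\pi(y-a_i)|\le Ct^{-2}.
\end{gather*}
\end{lemma}

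\begin{proof}
Each assertion reduces to inequalities $f\le Ct^{-2}$, where $f$ is an affine function of $\theta$ and $y$ and hence is caloric. By Theorem~\ref{thm:lines}, these hold on the part of the arc where $x\le\sqrt{|t|}$.

Let $\delta>0$. The angle is bounded by Lemma~\ref{lem:arc}, and $y$ satisfies Theorem~\ref{thm:height}(i). Hence $f-\delta x\to-\infty$ as $x\to\infty$, locally uniformly in $t$. For the same reason, $f-\delta x\le0$ on $\{x\ge\sqrt{|t|}\}$ once $t$ is very negative. So the inequality $f-\delta x\le Ct^{-2}$ holds on the whole arc at very negative times, and at the endpoints at all times $t\le t_0$. Since $t^{-2}$ is increasing, the maximum principle extends it to the whole arc for all $t\le t_0$. Now let $\delta\to0$.
\end{proof}

\begin{theorem}[nondegeneracy and nesting]\label{thm:nondeg}
Suppose that a finger joins sheets $i<j$.
\begin{enumerate}
\item[(a)] We have $a_i<a_j$.
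\item[(b)] Any arc on the same side which starts on a sheet strictly between $i$ and $j$ is a finger. It joins sheets $i'<j'$ strictly between $i$ and $j$, with $a_{i'}=a_i$ and $a_{j'}=a_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that it is a right finger. By \eqref{eq:area} and Theorem~\ref{thm:lines}, its area is
\begin{equation}\label{eq:area2}
A(t)=\pi|t|+O(1).
\end{equation}

(a) Fix $t_1\le t_0$ and $0<X<\ell(t_1)$. For $t\le t_1$, let $B(t)=\int_0^X(u_j-u_i)\,dx$. Then $B(t)\to(a_j-a_i)X$ as $t\to-\infty$. Lemma~\ref{lem:affine} gives $\varphi_j\le Ct^{-2}$ and $\varphi_i\ge-Ct^{-2}$ along the whole finger. Therefore
\[
B'(t)=(\varphi_j-\varphi_i)(X,t)-(\varphi_j-\varphi_i)(0,t)\le Ct^{-2},
\]
with $C$ independent of $X$ and $t_1$. Integrating and letting $X\to\ell(t_1)$, we get
\[
A(t_1)\le(a_j-a_i)\ell(t_1)+C/|t_1| .
\]
If $a_i=a_j$, this contradicts \eqref{eq:area2}.

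(b) By embeddedness, the arc is confined to the region enclosed by the given finger and the $y$-axis. So it is a finger, with $i<i'<j'<j$. Applying \eqref{eq:area2} to both fingers shows that the area between them is bounded as $t\to-\infty$. For each $X>0$, the part of this area in $\{x<X\}$ tends to $\big((a_j-a_{j'})+(a_{i'}-a_i)\big)X$. Both differences are nonnegative and $X$ is arbitrary, so both vanish.
\end{proof}

\section{Classification}\label{sec:class}

\begin{theorem}[graphicality]\label{thm:graph}
If $m=0$, then $\cM$ is a static line. Otherwise $a_0<\dots<a_m$, and the following hold for all $t\le0$, possibly after the reflection $x\mapsto-x$. The curve $M_t$ is a smooth graph $x=V(y,t)$ over $(a_0,a_m)$. Its angle $\theta\in(0,\pi)$, regarded as a function of $(y,t)$, satisfies
\begin{equation}\label{eq:key}
|\theta(y,t)-\Theta(y)|\le C(1+|t|)^{-2},
\end{equation}
and $\theta(y,t)-\Theta(y)\to0$ as $y\to a_0$ or $y\to a_m$.
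\end{theorem}

\begin{proof}
\emph{Step 1: the order of the sheets.} Call a sheet a \emph{valley} if both of its arcs are fingers which end on higher sheets. Suppose that there is a valley, and let $i$ be the highest one. Let its right finger end on sheet $j$ and its left finger on sheet $k$.

If $j=k$, then $M_t$ is closed and $m=1$. By Theorem~\ref{thm:height}, each nonhorizontal line meets $M_t$ at most twice when $t$ is very negative. By Lemma~\ref{lem:convex}, this case is excluded.

So by symmetry we may assume $i<k<j$. By Theorem~\ref{thm:nondeg}, $a_k>a_i$, and the right arc of sheet $k$ is a finger with limit heights $a_i$ and $a_j$. It must therefore descend from sheet $k$ to a sheet $i'$ with $i<i'<k$ and $a_{i'}=a_i$. By the same theorem, the left arc of sheet $i'$ is a finger with limit heights $a_i<a_k$, so it ascends. Thus $i'$ is a higher valley, a contradiction.

Hence there is no valley. Reflecting in the $x$-axis, we see also that no sheet has two descending fingers. So $M_t$ is noncompact and passes through the sheets in the order $0,1,\dots,m$. Theorem~\ref{thm:nondeg}(a) gives $a_0<\dots<a_m$.

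Orient $\bL=\R$ in this order, and reflect if necessary so that sheet $0$ is traversed from left to right. Choose the branch of $\theta$ which is close to $0$ on that sheet. The fingers are alternately right and left, so $\theta$ is close to $0$ on the even sheets and to $\pi$ on the odd ones. Lemma~\ref{lem:affine} now gives
\begin{equation}\label{eq:key0}
|\theta-\Theta(y)|\le Ct^{-2},\qquad a_0-Ct^{-2}\le y\le a_m+Ct^{-2}\qquad\text{on }M_t,\ t\le t_0,
\end{equation}
where $\Theta=0$ if $m=0$.

\smallskip\noindent\emph{Step 2: the ends.} Let $f=y-a_0$. Fix $t_1\le t_0$, and let $(-\infty,p_1]$ parametrize the first tail at time $t_1$. On this tail $|f|\le Ct_1^{-2}$, by Lemma~\ref{lem:affine}. Given $\delta>0$, for all $z$ far enough from the origin the inequality
\[
|f|\le Ct_1^{-2}+\delta\big(|\gamma-z|^2+2(t-t_1)\big)
\]
holds on the parabolic boundary of $(-\infty,p_1]\times[t_1,0]$. Since $f$ grows at most linearly in $|\gamma|$, it holds throughout this set. Taking $z=\gamma(p,t)$ and using Lemma~\ref{lem:proper}, we find
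\[
\limsup_{p\to-\infty}\ \max_{t_1\le t\le0}|f(p,t)|\le Ct_1^{-2}+2\delta|t_1| .
\]
Let $\delta\to0$ and then $t_1\to-\infty$. It follows that $y\to a_0$ along the first end, locally uniformly in $t\le0$. Likewise $y\to a_m$ along the other end.

\smallskip\noindent\emph{Step 3: horizontal lines.} Let $c\notin\{a_0,\dots,a_m\}$. By Step 2, the zero set of $y-c$ is compact over compact time intervals. At very negative times, \eqref{eq:key0} shows that there is no zero if $c\notin[a_0,a_m]$. Otherwise it shows that $y_s=\sin\theta>0$ at every zero, so that there is only one. By Proposition~\ref{prop:sturm}, these upper bounds on the number of zeros persist for all $t\le0$.

If $m=0$, we conclude that $y\equiv a_0$. If $m\ge1$, we conclude that $y$ is nondecreasing along each slice, from $a_0$ to $a_m$. The function $y_s\ge0$ solves $f_t=f_{ss}+\kappa^2f$, so it is positive by the strong maximum principle. Hence $M_t$ is a graph over $(a_0,a_m)$ and $0<\theta<\pi$. Now \eqref{eq:key} follows from \eqref{eq:key0}. Finally, since $\theta$ is bounded, Step 2 applies also to $f=\theta-\Theta(a_0)$, and similarly at the other end.
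\end{proof}

Assume $m\ge1$. We have $V_y=\cot\theta$, and \eqref{eq:graph} gives $V_t=(\arctan V_y)_y=-\theta_y$. So there is a smooth function $Q$ on $(a_0,a_m)\times(-\infty,0]$, unique up to a constant, with
\[
Q_y=V,\qquad Q_t=-\theta=\arctan Q_{yy}-\frac\pi2 .
\]
By \eqref{eq:key}, the function $Q+t\Theta$ converges uniformly as $t\to-\infty$ to a continuous function $Q_\infty(y)$, and
\begin{equation}\label{eq:Q}
Q(y,t)+t\Theta(y)=Q_\infty(y)+\int_{-\infty}^t\big(\Theta(y)-\theta(y,t')\big)\,dt' .
\end{equation}

\begin{proposition}[asymptotic grim reapers]\label{prop:reapers}
There are $b_1,\dots,b_m$ such that, for $G_k$ as in \eqref{eq:G}, $V-G_k\to0$ locally uniformly in $J_k$ as $t\to-\infty$. Moreover, $Q_\infty'=G_k(\cdot,0)$ on $J_k$.
\end{proposition}

\begin{proof}
On $J_k$ we have $(Q+t\Theta)_{yy}=\cot\theta$, which tends to $\cot\Theta$ locally uniformly by \eqref{eq:key}. So $Q+t\Theta\to Q_\infty$ in $C^2_{\rm loc}(J_k)$, and $Q_\infty''=\cot\Theta$. Hence $V+\lambda_kt=(Q+t\Theta)_y$ converges to $Q_\infty'=b_k+\lambda_k^{-1}\log\sin\Theta$ for some constant $b_k$.
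\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
The time called $0$ was an arbitrary time before $T$, so it suffices to prove both assertions for $t\le0$. The first follows from Theorem~\ref{thm:graph} and Proposition~\ref{prop:reapers}.

For the second, let $\cM$ and $\widetilde\cM$ be finite-entropy flows with data $(\ba,\bb)$. Both lie in a horizontal strip, so no rotation is needed in Theorem~\ref{thm:height}. A flow determines its data, because $V/|t|\to\lambda_k$ and $V+\lambda_kt\to G_k(\cdot,0)$ on $J_k$. Hence Theorem~\ref{thm:graph} and Proposition~\ref{prop:reapers} apply to both flows in the given coordinates, with the same $\Theta$ and $G_k$.

The continuous functions $Q_\infty$ and $\widetilde Q_\infty$ have the same derivative on each $J_k$. After adding a constant to $\widetilde Q$, they are equal. By \eqref{eq:Q},
\[
W(y,t):=Q(y,t)-\widetilde Q(y,t)=\int_{-\infty}^t(\tilde\theta-\theta)(y,t')\,dt' .
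\]
By \eqref{eq:key}, $W\to0$ uniformly in $y$ as $t\to-\infty$. By the last assertion of Theorem~\ref{thm:graph} and dominated convergence, $W\to0$ uniformly in $t\le0$ as $y\to a_0$ or $y\to a_m$. Finally,
\[
W_t=\arctan Q_{yy}-\arctan\widetilde Q_{yy}=\alpha W_{yy}
\]
for a positive function $\alpha$. The maximum principle gives $W\equiv0$, and so $V=\widetilde V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:tc}]
A curve of total curvature at most $n\pi/4$ is a union of $n$ rotated graphs of $1$-Lipschitz functions, each of which has entropy at most $\sqrt2$ (this is \cite[Theorem~3.3]{SZ24}). So uniformly bounded total curvature implies finite entropy, and the corollary follows from the theorem. In particular, grim reapers and trombones have finite entropy.

Suppose that $\cM$ is not a static line, a shrinking circle or a paper clip. By Theorem~\ref{thm:data}, after an isometry it has data $(\ba,\bb)$, and it coincides with any finite-entropy flow with these data. If $m=1$, the grim reaper $x=G_1(y,t)$ is such a flow. If $m\ge2$, the trombone of \cite{AY21} is such a flow.
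\end{proof}

\begin{thebibliography}{99}

\bibitem{An88} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{AY21} S. Angenent and Q. You, \emph{Ancient solutions to curve shortening with finite total curvature}, Trans. Amer. Math. Soc. \textbf{374} (2021), 863--880.

\bibitem{BLT20} T. Bourni, M. Langford, and G. Tinaglia, \emph{Convex ancient solutions to curve shortening flow}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 133.

\bibitem{CSSZ24} K. Choi, D.-H. Seo, W.-B. Su, and K.-W. Zhao, \emph{Uniqueness of tangent flows at infinity for finite-entropy shortening curves}, arXiv:2405.10664.

\bibitem{CSSZ26} K. Choi, D.-H. Seo, W.-B. Su, and K.-W. Zhao, \emph{Classification of ancient finite-entropy curve shortening flows}, arXiv:2603.09112.

\bibitem{CM12} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. (2) \textbf{175} (2012), 755--833.

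\bibitem{DHS10} P. Daskalopoulos, R. Hamilton, and N. Sesum, \emph{Classification of compact ancient solutions to the curve shortening flow}, J. Differential Geom. \textbf{84} (2010), 455--464.

\bibitem{Ec04} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, Boston, 2004.

\bibitem{EH91} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

\bibitem{Ha12} H. P. Halldorsson, \emph{Self-similar solutions to the curve shortening flow}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5285--5309.

\bibitem{Hu90} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{LSS24} J. D. Lotay, F. Schulze, and G. Sz\'ekelyhidi, \emph{Ancient solutions and translators of Lagrangian mean curvature flow}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{140} (2024), 1--35.

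\bibitem{Pe35} I. Petrowsky, \emph{Zur ersten Randwertaufgabe der W\"armeleitungsgleichung}, Compositio Math. \textbf{1} (1935), 383--419.

\bibitem{Si97} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem{ST24} A. Sobnack and P. M. Topping, \emph{Delayed parabolic regularity for curve shortening flow}, arXiv:2408.04049.

\bibitem{SZ24} W.-B. Su and K.-W. Zhao, \emph{On bounds of entropy and total curvature for ancient curve shortening flows}, arXiv:2410.01924.

\bibitem{Wa11} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. (2) \textbf{173} (2011), 1185--1239.

\end{thebibliography}

\end{document}
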